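\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Om}{\Omega_{\log}}
\newcommand{\bOm}{\overline{\Omega}{}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\bE}{\overline{E}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Fil}{Fil}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
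\numberwithin{equation}{section}

\title[Higher $F$-rationality via classical Hodge theory]
{Higher rationality and higher $F$-rationality via classical Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kawakami and Witaszek that
$m$-rational singularities are exactly those whose general reductions modulo
$p$ are $m$-$F$-rational. The proof needs neither mixed Hodge modules nor the
previously known case $m=0$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Rational singularities in characteristic zero can be recognised from the
action of Frobenius on their reductions. By theorems of Smith \cite{Smi97},
Hara \cite{Har98}, and Mehta--Srinivas \cite{MS97}, they are the singularities
whose general reductions are $F$-rational. Kawakami and Witaszek \cite{KW26}
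extended this to the $m$-rational singularities of \cite{FL24a,SVV23} by means
of the following notion.

\begin{definition}[{\cite[Definition 3.1]{KW26}}]\label{def:F}
A normal affine variety $X$ of dimension $d$ over a perfect field of
characteristic $p>0$ is \emph{pre-$m$-$F$-rational} if, for $0\le i\le m$:
\begin{enumerate}
\item the Cartier operator $C\colon Z\Omega^{[i]}_X\to\Omega^{[i]}_X$ is
surjective;
\item given a closed point $x$, an effective Cartier divisor $D$, and
$j\le d-i$, the map
\[
\varphi_{n,D}\colon H^j_x(\Omega^{[i]}_X)\longrightarrow
H^j_x\bigl(F^n_*\Omega^{[i]}_X(D)/B_n\Omega^{[i]}_X\bigr)
\]
induced by $C_n^{-1}$ is injective for all $n\gg0$.
\end{enumerate}
If also $\codim_X\Sing(X)>2m+1$, then $X$ is \emph{$m$-$F$-rational}.
\end{definition}
\noindent The notation is recalled in Subsection \ref{ss:Cartier}. The
conditions are local, and for a general variety they are imposed on affine
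open subsets. The purpose of this article is to give a simpler proof of the
main theorem of \cite{KW26}.

\begin{theoremA}[{\cite[Theorem C]{KW26}}]\label{thm:A}
Let $X$ be a normal variety over a field $K$ of characteristic zero, with a
model $X_A$ over a finitely generated $\bZ$-subalgebra $A\subseteq K$. There
is a dense open subset $S\subseteq\Spec A$ such that, for every $m\ge0$ and
every closed point $s\in S$,
\[
X\text{ is $m$-rational}\iff X_s\text{ is $m$-$F$-rational}.
\]
\end{theoremA}
\noindent In particular, $X$ is $m$-rational as soon as $X_s$ is
$m$-$F$-rational for a Zariski-dense set of closed points $s$.

In \cite{KW26}, the implication from right to left rests on a local cohomology
criterion \cite[Corollary 4.10]{KW25}, which is proved with mixed Hodge
modules and results of \cite{PSV26} on intersection complexes. It also uses
the extension theorems of Kebekus--Schnell \cite{KS21} and Kawakami
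\cite{Kaw22}. The other implication uses \cite{KS21}, Akizuki--Nakano
vanishing for pairs that lift to $W_2$, and a duality for iterated Cartier
operators twisted by $\mathbb{Q}$-divisors. Both start from the case $m=0$.

We use none of these results. Besides resolution of singularities, duality,
and the Cartier isomorphism, our inputs are Steenbrink vanishing, Deligne's
mixed Hodge theory, and the Hodge--Riemann relations. The main step is a
direct proof of the following bound.

\begin{theoremA}[Theorem \ref{thm:bound}]\label{thm:B}
Let $X$ be a normal variety of dimension $d$ in characteristic zero, let
$\pi\colon Y\to X$ be a log resolution which is an isomorphism over the smooth
locus, and let $E$ be its reduced exceptional divisor. Suppose that
$m<\codim_X\Sing(X)$ is the least integer with
$R^{>0}\pi_*\Omega^m_Y(\log E)\ne0$. Choose $j>0$ so that
$e=\dim\Supp R^j\pi_*\Omega^m_Y(\log E)$ is as large as possible. Then
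\[
m+j+e<d.
\]
\end{theoremA}

In characteristic $p$, a few lines show that $m$-$F$-rationality forces the
opposite inequality $m+j+e\ge d$ (Proposition \ref{prop:down}). This gives one
implication, and only dimensions of supports have to be carried between the
two characteristics. For the other implication we show that, on forms of
positive degree, a single Cartier operator already factors through a local
cohomology group that is zero (Proposition \ref{prop:up}).

Several ideas come from earlier work. Proposition \ref{prop:down} adapts
Smith's argument \cite{Smi97} to forms, using Lemma \ref{lem:B}, which is taken
from \cite{KW26}. Subsection \ref{ss:up} follows the method of
\cite{Har98,MS97}, and for $0$-forms it is essentially their proof. The link
between Definition \ref{def:F} and the vanishing of $C_n$ on local cohomology
was observed in \cite[Theorem A]{KW26}. We prove all that we use of these.

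For $m=1$, Theorem \ref{thm:B} is a form of the local vanishing of
\cite{MOP20} and \cite[Theorem 1.10]{KS21}. Related results for all $m$ are
obtained with Hodge modules in \cite{PP24,KW25}; our contribution is the
classical proof. Playing weights against Hodge symmetry is an idea found in
\cite{MOP20,PP24}, and detecting a sheaf of finite length on a
compactification is as in \cite{Kov99,PSV26}. We use the Hodge--Riemann
relations as in the proofs of semipurity in \cite{Nav85,dCM05}. Step 2 of the
proof is a variant of \cite[Lemma 2.5]{FL24b} and
\cite[Proposition C]{PSV26}.

\section{Preliminaries}

\subsection{Notation and terminology}
Unless stated otherwise, $X$ is a normal affine variety of dimension $d$ over
a perfect field, $\Sigma=\Sing(X)$, and $c=d-\dim\Sigma$, with
$\dim\emptyset=-\infty$. A reduction $X_s$ may be disconnected, in which case
our statements are applied to its components. We write $\Omega^{[i]}_X$ for
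the sheaf of reflexive $i$-forms.

For a log resolution $\pi\colon Y\to X$ with reduced exceptional divisor $E$,
we use the following notation.
\begin{itemize}
\item $\Om^i(\Delta)=\Omega^i_Y(\log E)\otimes\cO_Y(\Delta)$ for a divisor
$\Delta$ supported on $E$. These sheaves form a complex $\Om^\bullet(\Delta)$,
with stupid truncations $\Om^{\le i}(\Delta)$, $\Om^{>i}(\Delta)$, and so on.
Cohomology of a complex means Zariski hypercohomology.
\item $H^j_x(Y,-)=H^j_x(R\pi_*(-))$ is cohomology with supports in
$\pi^{-1}(x)$.
\item A coherent sheaf on $Y$ is \emph{acyclic} if its higher cohomology
vanishes. As $X$ is affine, this means that its higher direct images vanish.
\end{itemize}
Let $P\in D^b_{\rm coh}(X)$, and suppose that $H^j_x(P)=0$ for all $j<a$ and
all closed points $x$. By local duality this says that
$\mathcal{E}xt^{-j}(P,\omega_X^\bullet)=0$ for $j<a$. Local duality at an
arbitrary point $\eta\in X$ then gives
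\begin{equation}\label{eq:loc}
H^j_\eta(P_\eta)=0\quad\text{for } j<a-\dim\overline{\{\eta\}}.
\end{equation}

\subsection{Good resolutions and higher rational singularities}

\begin{definition}
A \emph{good resolution} of $X$ is a projective resolution
$\pi\colon Y\to X$ together with an effective divisor $G$ on $Y$ such that:
\begin{enumerate}
\item[(G1)] $\pi$ is an isomorphism over $X\smallsetminus\Sigma$, the locus
$E=\pi^{-1}(\Sigma)_{\rm red}$ is a simple normal crossing (snc) divisor,
$\Supp G=E$, and $-G$ is ample;
\item[(G2)] $\Om^i(-E-tG)$ is acyclic for all $i$ and all $t\ge1$;
\item[(G3)] $H^j(Y,\Om^i(-E))=0$ for $i+j>d$;
\item[(G4)] in characteristic $p>0$, the coefficients of $G$ are less than $p$.
\end{enumerate}
\end{definition}

Good resolutions exist in characteristic zero. Resolution by blow-ups with
centres over $\Sigma$ gives (G1), and Serre vanishing gives (G2) once $G$ is
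replaced by a multiple. Condition (G3) is Steenbrink's vanishing theorem
\cite[Theorem 2(b)]{Ste85}.

By Grothendieck and local duality, $H^j_x(Y,\Om^i(\Delta))$ is the Matlis dual
of the module $H^{d-j}(Y,\Om^{d-i}(-E-\Delta))_x$. So for a good resolution
and a closed point $x$,
\begin{align}
H^j_x(Y,\Om^i(tG))&=0\quad\text{for } j<d \text{ and } t\ge1,\label{eq:Serre}\\
H^j_x(Y,\Om^i)&=0\quad\text{for } i+j<d.\label{eq:Steen}
\end{align}

In characteristic zero, let $\underline\Omega^i_X$ be the $i$-th Du Bois
complex. Following \cite{SVV23}, $X$ is \emph{pre-$m$-rational} if
$R\mathcal{H}om(\underline\Omega^{d-i}_X,\omega_X^\bullet[-d])$ has no
cohomology in positive degrees for $i\le m$. It is \emph{$m$-rational} if
moreover $c>2m+1$. The next two lemmas are well known; see \cite{SVV23} and
\cite[Lemma 3.3]{Har98}.

\begin{lemma}\label{lem:basic}
Fix a good resolution of $X$.
\begin{enumerate}
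\item In characteristic zero and for $m<c$, the variety $X$ is
pre-$m$-rational if and only if $\Om^i$ is acyclic for all $i\le m$.
\item In any characteristic, $\pi_*\Om^i=\Omega^{[i]}_X$ for $i\le c-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) There is an exact triangle
$R\pi_*\Om^{d-i}(-E)\to\underline\Omega_X^{d-i}\to
\underline\Omega_\Sigma^{d-i}\xrightarrow{+1}$ (see \cite{DB81,Ste85}). For
$i<c$ its last term is zero. Grothendieck duality then gives
$R\mathcal{H}om(\underline\Omega^{d-i}_X,\omega_X^\bullet[-d])\cong
R\pi_*\Om^i$.

(2) The sheaf $\pi_*\Om^i$ is torsion-free and equals $\Omega^i_X$ off
$\Sigma$. For $\eta\in\Sigma$, the group $H^1_\eta(\pi_*\Om^i)$ injects into
$H^1_\eta(R\pi_*\Om^i)$, which is zero by \eqref{eq:Steen} and \eqref{eq:loc}.
Thus $\pi_*\Om^i$ has depth at least two along $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:qis}
For a good resolution, the inclusion
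$\Om^\bullet(-E-G)\subseteq\Om^\bullet(-E)$ is a quasi-isomorphism in
characteristic zero, and $\Om^\bullet\subseteq\Om^\bullet(G)$ is a
quasi-isomorphism in characteristic $p$.
\end{lemma}
\begin{proof}
Each is a composite of inclusions
$\Om^\bullet(\Delta-E_1)\subseteq\Om^\bullet(\Delta)$, where $E_1$ is a
component of $E$ whose coefficient $b$ in $\Delta$ is non-zero in the ground
field. Take local coordinates adapted to $E$ with $E_1=\{y=0\}$, and let
$\iota$ be contraction with $y\,\partial/\partial y$. It preserves both
complexes, and $d\iota+\iota d$ acts on their quotient as $-b$. So the
quotient is exact.
\end{proof}

\subsection{Cartier operators}\label{ss:Cartier}
Fix a good resolution in characteristic $p$. We omit the symbols $F^n_*$,
which affect neither cohomology nor local cohomology; thus some of our maps
are only additive.

Let $B^i\subseteq Z^i\subseteq\Om^i$ be the boundaries and cycles of
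$\Om^\bullet$. The Cartier operator $C\colon Z^i\to\Om^i$ is surjective with
kernel $B^i$ \cite[Theorem 7.2]{Kat70}. Starting from $B^i_0=0$ and
$Z^i_0=\Om^i$, put
\[
B^i_{n+1}=C^{-1}(B^i_n),\qquad Z^i_{n+1}=C^{-1}(Z^i_n).
\]
The $n$-fold iterate $C_n\colon Z^i_n\to\Om^i$ is surjective with kernel
$B^i_n$, and $B^i_n$ is a successive extension of $n$ copies of $B^i$.

Restricting to $Y\smallsetminus E=X\smallsetminus\Sigma$ and pushing forward
to $X$ defines $B_n\Omega^{[i]}_X$ and $Z_n\Omega^{[i]}_X$; the index $n=1$ is
usually dropped. If $C\colon Z\Omega^{[i]}_X\to\Omega^{[i]}_X$ is surjective,
then so are its restrictions
$Z_{n+1}\Omega^{[i]}_X=C^{-1}(Z_n\Omega^{[i]}_X)\to Z_n\Omega^{[i]}_X$. We then
have exact sequences
\begin{equation}\label{eq:BZ}
0\to B_n\Omega^{[i]}_X\to Z_n\Omega^{[i]}_X\xrightarrow{C_n}\Omega^{[i]}_X\to0,
\end{equation}
and $\varphi_{n,D}$ is induced by
$\Omega^{[i]}_X\cong Z_n\Omega^{[i]}_X/B_n\Omega^{[i]}_X\subseteq
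\Omega^{[i]}_X(D)/B_n\Omega^{[i]}_X$.

\begin{lemma}[{cf.\ \cite[Lemma 2.8]{KW26}}]\label{lem:B}
If $\Om^i$ is acyclic for all $i<m$, then $B^m_n$ is acyclic for all $n$.
\end{lemma}
\begin{proof}
We have $B^0=0$. If $B^i$ and $\Om^i$ are acyclic, then so is their extension
$Z^i$, and hence so is $B^{i+1}\cong\Om^i/Z^i$. Thus $B^m$, and with it
$B^m_n$, is acyclic.
\end{proof}

\subsection{Reduction modulo \texorpdfstring{$p$}{p}}

\begin{lemma}\label{lem:spread}
Let $X_A$ be a model of $X$ over a finitely generated $\bZ$-algebra $A$ whose
fraction field is the ground field, of characteristic zero. After inverting a
non-zero element of $A$, some good resolution of $X$ has a model such that,
for every closed point $s\in\Spec A$:
\begin{enumerate}
\item $X_s$ is normal of pure dimension $d$, with singular locus of
codimension $c$, and $(\pi_s,G_s)$ is a good resolution of $X_s$;
\item $\dim\Supp R^j\pi_{s,*}\Omega^i_{Y_s}(\log E_s)=\dim\Supp R^j\pi_*\Om^i$
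for all $i,j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The assertions on $X_s$ and Condition (G1) follow by standard spreading out,
with $(Y_A,E_A)$ snc over $A$ and $-G_A$ ample. Replace $G_A$ by a multiple so
that (G2) holds for the relative forms on $Y_A$, and invert finitely many
primes to get (G4). By generic freeness, we may assume that all cohomology
modules of the finitely many sheaves $\Omega^i_{Y_A/A}(\log E_A)$ and
$\Omega^i_{Y_A/A}(\log E_A)(-E_A)$ are free over $A$.

The \v{C}ech complexes of these sheaves, and of those in (G2), are bounded
complexes of flat $A$-modules whose higher cohomology is flat. So their
cohomology commutes with base change, and (G2) and (G3) hold on all fibres. We
get (2) after one more localisation, since the fibre dimension of a closed
subset of $X_A$ is generically constant.
\end{proof}

\section{Local vanishing in characteristic zero}

In this section we prove Theorem \ref{thm:B}. The statement is local on $X$.
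The sheaves in it do not depend on the resolution, by the proof of Lemma
\ref{lem:basic}(1). So we may work in the following setting, which will also
be used in characteristic $p$.

\begin{setting}\label{set}
We fix a good resolution of $X$ and an integer $m<c$ such that $\Om^i$ is
acyclic for $i<m$, while $Q=\tau^{>0}R\pi_*\Om^m$ is non-zero. We put
$e=\dim\Supp Q$ and choose $j>0$ with $\dim\Supp R^j\pi_*\Om^m=e$.
\end{setting}

We need the following classical facts; see \cite{Gro66,Del71,Del74} and
\cite[Chapters 1, 4, and 5]{PS08}. Let $W$ be a smooth complex variety of
dimension $d$, and let $D=D'+D''$ be a reduced snc divisor on $W$.
\begin{enumerate}
\item[(H1)] The complex $\Omega^\bullet_W(\log D)(-D')$ computes
$H^*(W\smallsetminus D'',D'\smallsetminus D'';\bC)$. If $W$ is projective,
then its stupid filtration induces the Hodge filtration $\Fil$, and the
associated spectral sequence degenerates at $E_1$.
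\item[(H2)] The cohomology of a pair of complex algebraic varieties carries a
functorial mixed Hodge structure, compatible with the long exact sequence of
the pair. If $D$ is projective, then $H^k(D)$ has weights at most $k$.
\item[(H3)] Let $W$ be projective, $\lambda$ an ample class, and $k\le d$. The
form $\int\alpha\cup\beta\cup\lambda^{d-k}$ is non-degenerate on every Hodge
substructure of the primitive part of $H^k(W)$.
\end{enumerate}

\begin{theorem}\label{thm:bound}
In Setting \ref{set}, if the characteristic is zero, then $m+j+e<d$.
\end{theorem}
\begin{proof}
By flat base change we may assume that the ground field is $\bC$.

\medskip\noindent\textbf{Step 1: reduction to $e=0$.}
Suppose that $e>0$. Let $X'=\{t=0\}$ be a general hyperplane section of $X$,
and put $Y'=\pi^{-1}(X')$ and $E'=E|_{Y'}$. By Bertini's theorem $X'$ is a
normal variety with singular locus $\Sigma\cap X'$, and $Y'\to X'$, with a
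multiple of $G|_{Y'}$, is a good resolution. Since $t$ is a non-zero-divisor
on each $H^q(Y,\Om^i)$, we have
$H^q(Y',\Om^i|_{Y'})=H^q(Y,\Om^i)\otimes\cO_{X'}$. The exact sequences
\[
0\to\Omega^{i-1}_{Y'}(\log E')\xrightarrow{dt\wedge}\Om^i|_{Y'}\to
\Omega^i_{Y'}(\log E')\to0
\]
show, by induction on $i\le m$, that
$H^q(Y',\Omega^i_{Y'}(\log E'))=H^q(Y,\Om^i)\otimes\cO_{X'}$ for $q>0$. So
$X'$ is in Setting \ref{set} with the same $m$ and $j$, while $d$ and $e$ both
drop by one.

We may therefore assume that $e=0$. After shrinking $X$, the complex $Q$ is
supported at one point $x\in\Sigma$, and $M=H^j(Y,\Om^m)$ is non-zero.
\emph{Assume for a contradiction that $n=m+j\ge d$.}

Put $\Gamma=E+G$. By (G2), the sheaves $\Om^i$ and $\Om^i|_\Gamma$ have the
same higher direct images. The sheaf $\pi_*(\Om^i|_\Gamma)$ is supported on
$\Sigma$ and $\dim\Sigma<d-m$, so
\begin{equation}\label{eq:small}
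H^q_x\bigl(\pi_*(\Om^i|_\Gamma)\bigr)=0\quad\text{for } q\ge d-m.
\end{equation}

Embed $Y$ in a projective space by a multiple of $-G$, and resolve the closure
by blow-ups with centres outside $Y$. This gives a smooth projective variety
$\bY\supseteq Y$ with a reduced snc divisor $D=\bE+(\bY\smallsetminus Y)$,
where $\bE$ is the closure of $E$. It also gives an ample class $\lambda$ whose
restriction to $Y$ is a multiple of $-G$. In particular, $\lambda$ vanishes on
$U=\bY\smallsetminus D=Y\smallsetminus E$. Write
$\bOm^i=\Omega^i_{\bY}(\log D)$. We will show that the restriction map
\[
\rho\colon H^j(\bY,\bOm^m)\to M
\]
is both surjective and zero.

\medskip\noindent\textbf{Step 2: the map $H^j(Y,\Om^m(-E))\to M$ is zero.}
By Lemma \ref{lem:qis} and (G3), the composite
\[
H^n(Y,\Om^\bullet(-\Gamma))\xrightarrow{\ \cong\ }H^n(Y,\Om^\bullet(-E))\to
H^n(Y,\Om^{\le m}(-E))
\]
is surjective. It factors through $H^n(Y,\Om^{\le m}(-\Gamma))$, which
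vanishes by (G2) because $n>m$. Hence $H^n(Y,\Om^{\le m}(-E))=0$, and so the
composite
\[
H^j(Y,\Om^m(-E))\to M\to H^n(Y,\Om^{\le m})
\]
is zero. Its second arrow is injective: the terms of $\Om^{<m}$ are acyclic
and $n-1\ge m$, so $H^{n-1}(Y,\Om^{<m})=0$.

\medskip\noindent\textbf{Step 3: $\rho$ is surjective.}
Let $\alpha\in M$. The complex $\tau^{>0}R\pi_*(\Om^m|_\Gamma)\cong Q$ is
supported at $x$, so $H^j_x(Q)=H^j(Y,\Om^m|_\Gamma)$. By \eqref{eq:small} with
$q=j+1$, the map
\[
H^j_x(Y,\Om^m|_\Gamma)\to H^j_x(Q)=H^j(Y,\Om^m|_\Gamma)
\]
is surjective. Thus $\alpha|_\Gamma$, and hence $\alpha|_E$, comes from a class
with supports in $\pi^{-1}(x)$. This fibre is closed in $\bY$, so by excision
$\alpha|_E$ extends to a class in $H^j(\bY,\bOm^m|_{\bE})$.

The obstruction to lifting that class to $H^j(\bY,\bOm^m)$ lies in
$H^{j+1}(\bY,\bOm^m(-\bE))$. By (H1) and Lemma \ref{lem:qis}, this group is a
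subquotient of
\[
H^{n+1}(Y,E;\bC)=H^{n+1}(Y,\Om^\bullet(-\Gamma)),
\]
which is zero by (G2) because $n+1>d$. So there is $\beta\in H^j(\bY,\bOm^m)$
with $\rho(\beta)|_E=\alpha|_E$. By Step 2, $\rho(\beta)=\alpha$.

\medskip\noindent\textbf{Step 4: a bound on Hodge types.}
Put $l=d-j$ and $k=d-m+l$, so that $0\le l\le m$ and $k=2d-n\le d$. Consider
the mixed Hodge structure
\[
V=\ker\Bigl(H^k(\bY,D)\to
H^k\bigl(\bY\smallsetminus\pi^{-1}(x),\,D\smallsetminus\pi^{-1}(x)\bigr)\Bigr).
\]
By (H1), $V_\bC$ is the image of
$H^k_x(Y,\Om^\bullet(-E))\to H^k(\bY,\bOm^\bullet(-D))$. We claim that
\begin{equation}\label{eq:Fil}
\Fil^{d-m}V_\bC=0.
\end{equation}

First, \emph{$V$ has weights at most $k-1$}. Let $I$ be the image of $V$ in
$H^k(\bY)$. A class in $I$ comes from $H^k(\bY,D)=H^k_c(U)$, so its product
with any class that vanishes on $U$ is zero. Both $\lambda$ and the classes in
$I$ vanish on $U$. Thus $I$ is primitive and the form in (H3) is zero on it,
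whence $I=0$. So $V$ lies in the image of $H^{k-1}(D)$, and (H2) applies.

Second, \emph{$\Fil^lV_\bC=V_\bC$}. By Lemma \ref{lem:qis}, it is enough to
show that the first arrow in
\[
H^k_x(Y,\Om^\bullet(-\Gamma))\to H^k_x(Y,\Om^{<l}(-\Gamma))\to
H^k_x(Y,\Om^{<l})
\]
is zero, for then $V_\bC$ maps to zero in $H^k(\bY,\bOm^{<l}(-D))$. The
composite factors through $H^k_x(Y,\Om^\bullet)$. This group vanishes, since
$\Om^\bullet$ computes $H^*(U,\bC)$ both on $Y$ and on
$Y\smallsetminus\pi^{-1}(x)$. The second arrow is injective because
$H^{k-1}_x(Y,\Om^{<l}|_\Gamma)=0$. Indeed, for $i<l$ the sheaf
$\Om^i|_\Gamma$ is acyclic and $k-1-i\ge d-m$, so
$H^{k-1-i}_x(Y,\Om^i|_\Gamma)=0$ by \eqref{eq:small}.

Now let $(a,b)$ be a Hodge type occurring in $V$. Then $(b,a)$ occurs too, so
$b\ge l$. As $a+b\le k-1$, we get $a\le k-1-l=d-m-1$. This proves
\eqref{eq:Fil}.

\medskip\noindent\textbf{Step 5: $\rho$ is zero.}
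Consider the commutative square
\[
\begin{array}{ccc}
H^k_x(Y,\Om^{\ge d-m}(-E))&\longrightarrow&H^k(\bY,\bOm^{\ge d-m}(-D))\\[2pt]
\big\downarrow&&\big\downarrow\\[4pt]
H^l_x(Y,\Om^{d-m}(-E))&\longrightarrow&H^l(\bY,\bOm^{d-m}(-D)).
\end{array}
\]
By (H1) the upper right group is $\Fil^{d-m}H^k(\bY,D;\bC)$. The top arrow has
image in $V_\bC$, so it is zero by \eqref{eq:Fil}. The left arrow is
surjective because $H^{k+1}_x(Y,\Om^{>d-m}(-E))=0$: for $i<m$, the group
$H^{k+1-(d-i)}_x(Y,\Om^{d-i}(-E))$ is dual to $H^{n-1-i}(Y,\Om^i)_x=0$. Hence
the bottom arrow is zero.

By Serre duality and formal duality \cite[Theorem III.3.3]{Hart70}, the
transpose of the bottom arrow is the restriction from $H^j(\bY,\bOm^m)$ to the
completion of $M$ at $x$. As $M$ has finite length and is supported at $x$,
this map is $\rho$. So $\rho=0$, and Step 3 gives the contradiction $M=0$.
\end{proof}

\section{Comparing \texorpdfstring{$m$-$F$}{m-F}-rational and
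\texorpdfstring{$m$}{m}-rational singularities}

\subsection{From \texorpdfstring{$m$-$F$}{m-F}-rational to
\texorpdfstring{$m$}{m}-rational}
We show that pre-$m$-$F$-rationality reverses the inequality of Theorem
\ref{thm:bound}.

\begin{proposition}\label{prop:down}
In Setting \ref{set}, suppose that the characteristic is $p>0$, that $X$ is
pre-$m$-$F$-rational, and that $\pi_*\Om^m=\Omega^{[m]}_X$. Then
$m+j+e\ge d$.
\end{proposition}
\begin{proof}
It suffices to show that $H^q_x(Q)=0$ for all closed points $x$ and all
$q<d-m$. Indeed, let $\eta$ be the generic point of an $e$-dimensional
component of $\Supp R^j\pi_*\Om^m$. It is a generic point of $\Supp Q$, so
$H^j_\eta(Q_\eta)=(R^j\pi_*\Om^m)_\eta\ne0$. Then \eqref{eq:loc} gives
$j\ge d-m-e$.

Fix $q<d-m$ and $\alpha\in H^q_x(Q)$. By \eqref{eq:Steen}, the connecting map
\[
\partial\colon H^q_x(Q)\to H^{q+1}_x(\Omega^{[m]}_X)
\]
is injective. The cohomology sheaves of $Q$ are coherent and supported on
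$\Sigma$, so some non-zero function $f$ kills $H^q_x(Q)$. Put
$D=\operatorname{div}(f)$. Then the image of $\partial$ maps to zero in
$H^{q+1}_x(\Omega^{[m]}_X(D))$.

By Lemma \ref{lem:B}, $C_n$ induces an isomorphism
$\tau^{>0}R\pi_*Z^m_n\cong Q$ for each $n$. Transport $\alpha$ along it and
apply the connecting map for $Z^m_n$, to get a class
$\zeta\in H^{q+1}_x(\pi_*Z^m_n)$. Connecting maps commute with the two maps
$Z^m_n\to\Om^m$ given by $C_n$ and by the inclusion. The first shows that
$C_n(\zeta)=\partial\alpha$. The second shows that the image of $\zeta$ in
$H^{q+1}_x(\Omega^{[m]}_X)$ under the inclusion lies in the image of
$\partial$, so that $\zeta$ maps to zero in $H^{q+1}_x(\Omega^{[m]}_X(D))$.

By construction, $\varphi_{n,D}\circ C_n$ is induced by
$\pi_*Z^m_n\subseteq\Omega^{[m]}_X(D)\to\Omega^{[m]}_X(D)/B_n\Omega^{[m]}_X$.
Therefore $\varphi_{n,D}(\partial\alpha)=0$ for all $n$. As $q+1\le d-m$,
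Definition \ref{def:F} gives $\partial\alpha=0$, and so $\alpha=0$.
\end{proof}

\subsection{From \texorpdfstring{$m$}{m}-rational to
\texorpdfstring{$m$-$F$}{m-F}-rational}\label{ss:up}
Fix a good resolution in characteristic $p$. Put $G_0=0$ and $G_n=p^{n-1}G$
for $n\ge1$. Let $B^i(G_n)$ and $Z^i(G_n)$ be the boundaries and cycles of
$\Om^\bullet(G_n)$. For $n\ge1$ there are exact sequences
\begin{gather}
0\to Z^i(G_n)\to\Om^i(G_n)\to B^{i+1}(G_n)\to0,\label{eq:1}\\
0\to B^i(G_n)\to Z^i(G_n)\xrightarrow{C}\Om^i(G_{n-1})\to0.\label{eq:2}
\end{gather}
The second comes from the Cartier isomorphism, by Lemma \ref{lem:qis} when
$n=1$ and by the projection formula when $n>1$.

\begin{lemma}\label{lem:ZB}
Let $x\in X$ be a closed point and $n\ge1$. If $i\ge1$ and $i+j\le d$, then
\[
H^j_x(Y,Z^i(G_n))=H^j_x(Y,B^i(G_n))=0.
\]
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j<0$ being clear. We have
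$H^{j-1}_x(Y,B^{i+1}(G_n))=0$ by induction, and $H^j_x(Y,\Om^i(G_n))=0$ by
\eqref{eq:Serre}. So \eqref{eq:1} gives the first vanishing. The second follows
from \eqref{eq:2}, because $H^{j-1}_x(Y,\Om^i(G_{n-1}))=0$ by \eqref{eq:Steen}
or \eqref{eq:Serre}.
\end{proof}

\begin{proposition}\label{prop:up}
If $R\pi_*\Om^i=\Omega^{[i]}_X$ for all $i\le m$, then $X$ is
pre-$m$-$F$-rational.
\end{proposition}
\begin{proof}
Let $i\le m$. Taking closed forms gives $\pi_*Z^i=Z\Omega^{[i]}_X$. As $B^i$
is acyclic by Lemma \ref{lem:B}, the map
$C\colon Z\Omega^{[i]}_X\to\Omega^{[i]}_X$ is surjective. Now fix $x$, $D$, and
$j\le d-i$.

\medskip\noindent\textbf{The case $i\ge1$.}
The map
\[
C\colon H^j_x(Z\Omega^{[i]}_X)\to H^j_x(\Omega^{[i]}_X)=H^j_x(Y,\Om^i)
\]
factors through $H^j_x(Y,Z^i(G_1))$, which is zero by Lemma \ref{lem:ZB}. For
$n\ge1$ the map $C_n$ factors through $C$, so it is also zero on $H^j_x$.
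Hence the connecting map
$H^j_x(\Omega^{[i]}_X)\to H^{j+1}_x(B_n\Omega^{[i]}_X)$ of \eqref{eq:BZ} is
injective. It factors through $\varphi_{n,D}$, because \eqref{eq:BZ} maps to
\[
0\to B_n\Omega^{[i]}_X\to\Omega^{[i]}_X(D)\to
\Omega^{[i]}_X(D)/B_n\Omega^{[i]}_X\to0.
\]
So $\varphi_{n,D}$ is injective for every $n\ge1$.

\medskip\noindent\textbf{The case $i=0$.}
By \eqref{eq:Steen}, only $j=d$ needs an argument. Let
$T\colon\omega_X\to\omega_X$ be the trace of Frobenius, and let $f$ be a
non-zero function defining $D$ near $x$. By local duality, it suffices to show
that $N_n=T^n(f\omega_X)$ equals $\omega_X$ for $n\gg0$.

Frobenius identifies $\cO_Y(G_{n-1})$ with $Z^0(G_n)$. By \eqref{eq:1} and
Lemma \ref{lem:ZB}, it therefore induces injections
$H^d_y(Y,\cO_Y(G_{n-1}))\to H^d_y(Y,\cO_Y(G_n))$ at all closed points
$y\in X$. Composing these and dualising, we get
\begin{equation}\label{eq:T}
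T^n\bigl(\pi_*\omega_Y(-G_n)\bigr)=\omega_X\quad\text{for all } n\ge1.
\end{equation}
In particular $T$ is surjective, so
$N_{n+1}\supseteq T^{n+1}(f^p\omega_X)=N_n$. The $N_n$ thus stabilise at a
submodule $N$ with $T(N)=N$. Regular rings are $F$-rational, so $N=\omega_X$
off $\Sigma$. Hence $N\supseteq I_\Sigma^r\,\omega_X$ for some $r$, where
$I_\Sigma$ is the ideal of $\Sigma$.

Since $-G$ is ample, $\bigoplus_{t\ge0}\pi_*\omega_Y(-tG)$ is a finite module
over the finitely generated algebra $\bigoplus_{t\ge0}\pi_*\cO_Y(-tG)$, whose
pieces of positive degree lie in $I_\Sigma$. So
$\pi_*\omega_Y(-G_n)\subseteq I_\Sigma^r\,\omega_X\subseteq N$ for $n\gg0$. Now
\eqref{eq:T} gives $\omega_X=T^n(N)=N$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Taking a finite affine cover, we may assume that $X$ is affine. By Lemma
\ref{lem:basic}(1) and flat base change, we may replace $K$ by the fraction
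field of $A$. Let $S$ be the open subset provided by Lemma \ref{lem:spread},
and let $s\in S$ be a closed point. The singular loci of $X$ and $X_s$ have the
same codimension $c$, and $c>2m+1$ implies $m\le c-2$. So it suffices to prove,
for $m\le c-2$, that
\begin{equation}\label{eq:pre}
X\text{ is pre-$m$-rational}\iff X_s\text{ is pre-$m$-$F$-rational}.
\end{equation}
By Lemma \ref{lem:basic}(2),
\begin{equation}\label{eq:refl}
\pi_{s,*}\Omega^i_{Y_s}(\log E_s)=\Omega^{[i]}_{X_s}\quad\text{for } i\le m.
\end{equation}

Suppose that $X$ is pre-$m$-rational. Then $\Om^i$ is acyclic for $i\le m$,
and by Lemma \ref{lem:spread}(2) so is $\Omega^i_{Y_s}(\log E_s)$. By
Proposition \ref{prop:up}, $X_s$ is pre-$m$-$F$-rational.

Suppose that $X$ is not pre-$m$-rational, and let $m'\le m$ be the least
integer for which $\Om^{m'}$ is not acyclic. By Lemma \ref{lem:spread}(2), both
$X$ and $X_s$ are in Setting \ref{set} for $m'$, with the same $j$ and $e$.
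Theorem \ref{thm:bound} gives $m'+j+e<d$. By Proposition \ref{prop:down},
$X_s$ is not pre-$m'$-$F$-rational, and hence not pre-$m$-$F$-rational.
\end{proof}

\begin{remark}
In \cite[Theorems 4.2 and 4.7]{KW26}, the equivalence \eqref{eq:pre} is also
obtained for $m=c-1$, a value that plays no role in Theorem \ref{thm:A}. Our
proof covers it if, as in that paper, we quote the theorem of Kebekus and
Schnell \cite{KS21}: for rational singularities in characteristic zero,
$\pi_*\Omega^i_Y=\Omega^{[i]}_X$ for all $i$.

Indeed, $m<c$ suffices everywhere above except in \eqref{eq:refl}. If $X$ is
not rational, then both sides of \eqref{eq:pre} fail, by the case $m=0$. If
$X$ is rational, then each $\pi_*\Om^i$ is reflexive, and so is the kernel of
a map of finite free $\cO_X$-modules. By generic freeness this remains true on
the fibres after shrinking $S$, which gives \eqref{eq:refl}.
\end{remark}

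\end{document}
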